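\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Int{\mathbb{Z}}
\newcommand\Comp{\mathbb{C}}
\newcommand\Orth{\mathbf{O}}
\newcommand\SOrth{\mathbf{SO}}
\newcommand\Symp{\mathbf{Sp}}
\newcommand\OSp{\mathbf{OSp}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\Des{\operatorname{Des}}
\newcommand\Osc{\operatorname{Osc}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\ev{\operatorname{ev}}
\newcommand\twedge{{\textstyle\bigwedge}}
\newcommand\ep{\varepsilon}
\newcommand\vectx{\boldsymbol{x}}

\title{Equinumeration between Oscillating Tableaux\\ and Semistandard Tableaux in a Hook}
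\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Okada matched the numbers of semistandard tableaux with a bounded number of rows
or columns with numbers of generalized oscillating tableaux.
We extend his theorem to tableaux whose shape lies in a hook.
His symplectic and orthogonal identities become the two extreme cases of one identity,
which preserves descent sets.
We also treat oscillating tableaux of arbitrary shape, by using the orthosymplectic supergroup.
\end{abstract}

\section{Introduction}

Tableaux of bounded height describe the tensor powers of a vector space,
and tableaux contained in a hook describe those of a superspace \cite{BR}.
Tableaux of the first kind are known to be equinumerous with certain walks on partitions.
The purpose of this paper is to find the walks that correspond to the second kind.

A \emph{walk} of length $k$ is a sequence $(\mu^{(t)})_{t=0}^k$ of partitions
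in which each \emph{step} $\mu^{(t-1)} \to \mu^{(t)}$ adds or removes one cell.
If $\mu^{(0)} = \emptyset$, the walk is an \emph{oscillating tableau} of shape $\mu^{(k)}$.
Let $r(\lambda)$ be the number of rows of odd length of $\lambda$.
Part (1) of the next theorem, stated here for conjugate shapes, is due to Krattenthaler \cite{K}
and Burrill--Courtiel--Fusy--Melczer--Mishna \cite{BCFMM}.
Part (2) is due to Okada.

\begin{theorem}[{\cite[Corollary~5.5]{O}}]
\label{thm:known}
Consider the oscillating tableaux of length $k$ and shape $(1^m)$,
and the standard tableaux of size $k$ whose shape $\lambda$ has $r(\lambda) = m$.
\begin{enumerate}
\item[(1)]
The former with $\mu_1 \le n$ for all their terms $\mu$ are equinumerous with
the latter with $\lambda_1 \le 2n$.
\item[(2)]
The former with $\mu'_1 + \mu'_2 \le N$ for all their terms $\mu$ are equinumerous with
the latter with $\lambda_{N+1} = 0$.
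\end{enumerate}
\end{theorem}

Okada's main theorem \cite[Theorem~5.3]{O} consists of five semistandard versions of these identities,
obtained from Pieri rules for $\Symp_{2n}$, $\Orth_N$ and $\SOrth_N$.
In the standard case, bijections for orthogonal groups were later given by Jagenteufel \cite{J}
and Lecomte \cite{L}, the latter proving (2) bijectively.
Huh--Kim--Krattenthaler--Okada found cylindric analogues \cite{HKKO1}
and further identities with a prescribed number of odd rows or columns \cite{HKKO2}.
All these results bound the number of rows or of columns of $\lambda$.
We replace such a bound by the hook condition $\lambda_{N+1} \le 2n$, which in general bounds neither.

Fix nonnegative integers $N$ and $n$, and put
$$
a = N+1, \qquad b = 2n+2, \qquad \delta = N-2n = a-b+1.
$$
Let $R = (b^a)$ be the rectangle with $a$ rows and $b$ columns.
Place a partition $\mu$ in the upper left corner of $R$, and a copy of $\mu$ rotated by $180^\circ$
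in the lower right corner.
The cells of $R$ left uncovered form the skew diagram
$$
F(\mu) = \{ (i,j) : 1 \le i \le a, \ \mu_i < j \le b - \mu_{a+1-i} \}.
$$

\begin{definition}
Given an oscillating tableau $O = (\mu^{(t)})_{t=0}^k$, consider the points $(t,i,j) \in \Int^3$
with $0 \le t \le k$ and $(i,j) \in F(\mu^{(t)})$.
We call $O$ \emph{open} if some nearest-neighbor path through these points joins the plane $t=0$
to the plane $t=k$, and \emph{blocked} otherwise.
The path need not be monotone in $t$.
\end{definition}

If $N=0$, then $F(\mu)$ is the interval $\mu_1 < j \le 2n+2-\mu_1$ in the first row.
If $n=0$, then $F(\mu)$ consists of the interval $\mu'_1 < i \le N+1-\mu'_2$ in the first column
and its rotated copy.
The intervals at consecutive times are nested.
So in these two cases openness is exactly the condition in Theorem~\ref{thm:known} (1) and (2).

We encode semistandard tableaux by descent sets.
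For a standard tableau $T$, let $\Des(T)$ be the set of $t$ such that $t+1$ lies in a lower row than $t$.
For a cell $z = (i,j)$ put $c(z) = j-i+(\delta-1)/2$,
which is the content of $z$ measured from the center of $R$.
A step adding $z$ has \emph{label} $c(z)$, and a step removing $z$ has label $-c(z)$.
Among the addable and removable cells of $\mu$, let $z(\mu)$ be the one with smallest $|c(z)|$.
If there are two such cells, exactly one of them is addable, and we take that one.

\begin{definition}
Let $c_1, \dots, c_k$ be the labels of the steps of a walk $O = (\mu^{(t)})_{t=0}^k$.
We define $\Des(O)$ to be the set of $t \in \{ 1, \dots, k-1 \}$ satisfying both of the following:
\begin{enumerate}
\item[(i)]
Either $c_t > c_{t+1}$, or $c_t = c_{t+1}$ and step $t$ adds a cell.
\item[(ii)]
Steps $t$ and $t+1$ do not both change the cell $z(\mu^{(t-1)})$.
\end{enumerate}
\end{definition}

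Our main result is as follows. Its semistandard form is Corollary~\ref{cor:ss}.

\begin{theorem}
\label{thm:main}
For all nonnegative integers $N$, $n$, $k$, $m$ and every $S \subset \{ 1, \dots, k-1 \}$,
the following sets have the same cardinality:
\begin{enumerate}
\item[(a)]
The open oscillating tableaux $O$ of length $k$ and shape $(1^m)$ with $\Des(O) = S$.
\item[(b)]
The standard tableaux $T$ of size $k$ with $\Des(T) = S$ whose shape $\lambda$ has
$\lambda_{N+1} \le 2n$ and $r(\lambda) = m$.
\end{enumerate}
\end{theorem}

For example, let $N=2$, $n=1$, $k=12$ and $m=0$.
The hook condition excludes only the $462$ standard tableaux of shape $(4,4,4)$.
There are $9^2+16^2+5^2 = 362$ oscillating tableaux passing through $(4,2)$, $(3,2,1)$ or $(2,2,2)$,
where $F(\mu)$ is empty.
Another $2 \cdot 5 \cdot (4+6) = 100$ are blocked although $F(\mu)$ is never empty.
They contain $(3,2) \to (3,1) \to (4,1)$ or $(3,2) \to (3,1) \to (3,1,1)$, read in either direction.

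For shapes other than columns, multiplicities cannot be avoided (Remark~\ref{rem:sharp}).
Let $V = \Comp^{N|2n}$ be the defining representation of the supergroup $G = \OSp_{N|2n}$,
and let $S_\lambda$ denote the Schur functor.
Define $[\lambda:\mu]$ to be the dimension of $\Hom_G(S_\mu V, S_\lambda V)$
modulo the span of the maps that factor through some $V^{\otimes l}$ with $l < |\mu|$.
It vanishes unless $\lambda_{N+1} \le 2n$.
If $N=0$ or $n=0$, it is a classical branching multiplicity (Remark~\ref{rem:Okada}).

\begin{theorem}
\label{thm:all}
For every partition $\mu$ and every $S \subset \{ 1, \dots, k-1 \}$,
the number of open oscillating tableaux $O$ of length $k$ and shape $\mu$ with $\Des(O) = S$ is
$$
\sum_{|\lambda| = k, \ \lambda_{N+1} \le 2n} [\lambda:\mu] \cdot
\# \{ T \text{ standard of shape } \lambda : \Des(T) = S \}.
$$
\end{theorem}

We sketch the proofs.
The tensor powers of $V$ are in general not completely reducible,
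so we cannot count irreducible summands in two ways as in \cite{O}.
Instead we attach to an oscillating tableau a family of disjoint plane curves, called strands,
and read off openness from them.
We then factor the dual Pieri operator according to the labels, which produces the descent rule.
Together these two steps express the generating function as the even part of a determinant.
Schur's Pfaffian turns it into a sum of Schur functions, and Theorem~\ref{thm:main} follows.
Finally, Theorem~\ref{thm:main} supplies the dimension count that proves Theorem~\ref{thm:all}.

Several ingredients come from earlier work.
The strands are a form of the cup diagrams used for Brauer algebras by Cox--De Visscher \cite{CD}
and Ehrig--Stroppel \cite{ES}.
The tensor powers of $V$ and the corresponding tensor ideals are studied in \cite{BSR}, \cite{HNS} and \cite{C}.
The total count for $m=0$ could presumably be extracted from this theory as well,
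but we have not found it stated, and our proof of Theorem~\ref{thm:main} does not use these works.
Descent sets of oscillating tableaux in the symplectic case were introduced by Rubey--Sagan--Westbury \cite{RSW}.
The Pfaffian computation is of the kind used in \cite{S} and \cite{O2},
and the parameter $1-y^2$ in it was suggested by formulas for the higher edge eigenvalues
of random matrices \cite{D}.

Section~2 fixes notation and lists the known facts that we use.
Section~3 treats strands, and Section~4 the dual Pieri rule.
Section~5 proves the two theorems and compares them with Okada's.

\section{Preliminaries}

\subsection{Combinatorics of partitions}

For a partition $\mu$ put $M(\mu) = \{ \mu_i - i + \delta/2 : i \ge 1 \}$.
We regard $M(\mu)$ as the set of positions in $\delta/2 + \Int$ occupied by particles.
The vacant positions are $\delta/2 + i - 1 - \mu'_i$ for $i \ge 1$.
Adding a cell $z$ moves a particle from $c(z)-1/2$ to $c(z)+1/2$.

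For a position $p \ge 0$ put $o_\mu(p) = \# ( M(\mu) \cap \{ p, -p \} )$.
We call $p > 0$ \emph{single} if $o_\mu(p) = 1$.
Its \emph{spin} $\sigma_\mu(p)$ is then $+1$ if $p \in M(\mu)$, and $-1$ if $-p \in M(\mu)$.
For the other $p>0$ put $\sigma_\mu(p) = 0$.
We call $\mu$ \emph{full} if all positions $p$ with $|p| \le 1/2$ are occupied.

The sequence of labels of an oscillating tableau is its \emph{word}.
Let $\Osc(w,\nu)$ be the set of oscillating tableaux with word $w$ and shape $\nu$.
A step with label $c$ moves a particle from absolute value $|c-1/2|$ to absolute value $|c+1/2|$.
Hence the word determines all the functions $o_{\mu^{(t)}}$,
and in particular which terms $\mu^{(t)}$ are full.
Put
$$
u = \max(0, 1-\delta), \qquad \rho_j = \delta/2 + j - 1 \quad (j \ge 1).
$$
Then $u < b$, and the $\rho_j$ are the vacant positions of $\emptyset$.
The single positions of $\emptyset$ are the $\rho_j$ with $j > u$, and they all have spin $-1$.

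For $c \in (\delta-1)/2 + \Int$ put
$$
g_\mu(c) = \# \{ p \in M(\mu) : p > c \}, \qquad f_\mu(c) = a - g_\mu(c) - g_\mu(-c).
$$
We view $f_\mu$ as a function on $C = \{ c \in (\delta-1)/2 + \Int : c \ge 0 \}$.
It satisfies
\begin{equation}
\label{eq:slope}
f_\mu(p+1/2) - f_\mu(p-1/2) = \sigma_\mu(p) \qquad (p > 0).
\end{equation}
A step with label $c$ changes $f_\mu$ only at $|c|$, by $\pm 1$ if $c \neq 0$ and by $\pm 2$ if $c = 0$.
The function $f_\emptyset$ is weakly decreasing, and it drops from $1$ to $0$ at $\rho_b$.

Given $O = (\mu^{(t)})_{t=0}^k$, we call a point $(t,c)$ of the square grid $\{ 0, \dots, k \} \times C$
\emph{positive} if $f_{\mu^{(t)}}(c) > 0$.

\begin{lemma}
\label{lem:grid}
\begin{enumerate}
\item[(1)]
$O$ is open if and only if a path of positive points in the grid joins the lines $t=0$ and $t=k$.
\item[(2)]
Appending steps that remove cells does not change whether $O$ is open.
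\end{enumerate}
\end{lemma}

\begin{proof}
(1)
If $i \ge 1$ and $(i,j)$ lies on the diagonal $c(i,j) = c$, then $j > \mu_i$ is equivalent to $i > g_\mu(c)$.
So $F(\mu)$ meets this diagonal in the rows $g_\mu(c) < i \le a - g_\mu(-c)$,
and it meets the diagonal exactly when $f_\mu(|c|) > 0$.
Thus $(t,z) \mapsto (t,|c(z)|)$ sends paths to paths of positive points.
Conversely, two cells of a skew diagram on equal or adjacent diagonals are connected inside the diagram,
and one of $F(\mu^{(t-1)})$ and $F(\mu^{(t)})$ contains the other.
Hence every path of positive points can be lifted.

(2)
Removing a cell from $\mu$ can only enlarge $F(\mu)$, so a path for $O$ extends to the longer tableau.
A path for the longer tableau can be stopped when it first reaches the plane $t=k$.
\end{proof}

\subsection{Symmetric functions}

Let $\vectx = (x_1, \dots, x_K)$.
For a sequence $\alpha = (\alpha_1, \dots, \alpha_K)$ of nonnegative integers, let $I(\alpha)$ be the set of
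elements of $\{ 1, \dots, |\alpha|-1 \}$ that are not partial sums of $\alpha$.
Let $B_\lambda(\alpha)$ be the coefficient of $\vectx^\alpha$ in $s_{\lambda'}(\vectx)$.
It counts the row-strict tableaux of shape $\lambda$ and weight $\alpha$.
If $|\lambda| = |\alpha|$, then by standardization it also counts the standard tableaux $T$ of shape $\lambda$
with $\Des(T) \supset I(\alpha)$.

On formal linear combinations of partitions, let $U(x)$ (resp.\ $D(x)$) be the operator that
adds (resp.\ removes) a vertical strip in all possible ways, with a factor $x$ for each cell.
The skew Cauchy identity \cite[I.5, Example~26]{M} says that $D(y) U(x) = (1-xy)^{-1} U(x) D(y)$.
Hence
\begin{equation}
\label{eq:stable}
U(x_K) D(x_K) \cdots U(x_1) D(x_1) \, \emptyset
 = \sum_\nu \frac{ s_{\nu'}(\vectx) }{ \prod_{i<j} (1-x_i x_j) } \, \nu.
\end{equation}
We also need Schur's Pfaffian in the following form \cite[Proposition~2.3]{S}:
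if $I \subset \{ 1, \dots, K \}$ has even size, then
\begin{equation}
\label{eq:Schur}
\Pf ( Q_{ij} )_{i,j \in I} = \prod_{i,j \in I, \ i<j} Q_{ij},
\qquad\text{where } Q_{ij} = \frac{x_i - x_j}{1 - x_i x_j}.
\end{equation}

\subsection{Representation theory of $\OSp_{N|2n}$}

This subsection is needed only for Theorem~\ref{thm:all}.
Let $\mathcal{B}$ be the Brauer category over $\Comp$ with loop value $\delta$.
Its objects are the nonnegative integers, and $\mathcal{B}(m,k)$ has as a basis the perfect matchings
of $m$ source points and $k$ target points.
A \emph{module} is a linear functor $k \mapsto \mathcal{M}_k$ from $\mathcal{B}$ to finite-dimensional vector spaces.

Let $\mu$ be a partition of $m$ and $S^\mu$ the Specht module.
Let $Y(m,k)$ be the quotient of $\mathcal{B}(m,k)$ by the span of the matchings that join two source points.
The \emph{standard module} is given by $\Delta_k(\mu) = Y(m,k) \otimes_{\Sym_m} S^\mu$.
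If a module $\mathcal{M}$ vanishes in degrees below $m$, then every $\Sym_m$-map $S^\mu \to \mathcal{M}_m$
extends to a homomorphism $\Delta(\mu) \to \mathcal{M}$.
We use the following facts.

\begin{enumerate}
\item[(B1)]
The $\Sym_k$-module $\mathcal{B}(0,k) = \Delta_k(\emptyset)$ is the sum of the $S^\lambda$
over the partitions $\lambda$ of $k$ with even rows, each taken once.
The $\Sym_k$-module $\Delta_k(\mu)$ is induced from $S^\mu \otimes \mathcal{B}(0,k-m)$.
So, by Littlewood's identity \cite[I.5, Example~5]{M}, the multiplicity of $S^\lambda$ in $\Delta_k(\mu)$
is the coefficient of $s_{\lambda'}$ in $s_{\mu'} / \prod_{i<j} (1-x_i x_j)$.
\item[(B2)]
(Nazarov \cite{N})
The algebra $\mathcal{B}(k,k)$ contains commuting Jucys--Murphy elements $L_1, \dots, L_k$,
where $L_t$ comes from $\mathcal{B}(t,t)$ and is defined over $\Comp[\delta]$.
For generic $\delta$ the algebra is semisimple, with simple modules $\Delta_k(\mu)$.
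Each of these has a basis $\{ e_O \}$ indexed by the oscillating tableaux $O = (\mu^{(t)})_{t=0}^k$ of shape $\mu$.
The vector $e_O$ lies in a $\mathcal{B}(t,t)$-submodule isomorphic to $\Delta_t(\mu^{(t)})$,
and $L_t$ multiplies it by the label of step $t$.

By specializing the characteristic polynomial of $\sum_t y_t L_t$, it follows for every $\delta$ that
the joint generalized eigenspace $\Delta_k(\mu)_w$ with eigenvalues $w = (c_1, \dots, c_k)$
has dimension $\# \Osc(w,\mu)$.
\item[(B3)]
(Lehrer--Zhang \cite{LZ1}, \cite{LZ2})
There is a full tensor functor from $\mathcal{B}$ to the representations of $G$ that sends $k$ to $V^{\otimes k}$.
Let $\mathcal{J}(m,k) \subset \mathcal{B}(m,k)$ be its kernel.
Then $\mathcal{J}(0,k)$ is the sum of the $S^\lambda \subset \mathcal{B}(0,k)$ with $\lambda_{N+1} > 2n$.
\end{enumerate}

\section{Strands of an oscillating tableau}

In this section we show that openness depends only on the word, and that it is detected by a signed count.

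Let $O = (\mu^{(t)})_{t=0}^k$ be an oscillating tableau.
We draw a picture in the half-strip $[0,k] \times [\min C, \infty)$,
whose side $[0,k] \times \{ \min C \}$ we call the \emph{wall}.
The \emph{vertices} are the points $(t,p)$ such that $p$ is single in $\mu^{(t)}$.
If step $t$ has label $c$, we draw the following straight segments:
\begin{enumerate}
\item[(i)]
For each single $p \neq |c| \pm 1/2$, join $(t-1,p)$ to $(t,p)$.
\item[(ii)]
Join each vertex $(t-1,p)$ or $(t,p)$ with $p = |c| \pm 1/2$ to the point $(t-1/2,|c|)$.
\end{enumerate}
If $c \neq 0$, then each positive position $|c| \pm 1/2$ is single at exactly one of the times $t-1$ and $t$.
So rule (ii) links two vertices if $|c| \ge 1$, and joins one vertex to the wall if $|c| = 1/2$.
If $c=0$, it links $(t-1,1/2)$ to $(t,1/2)$ through a point of the wall.

The picture is a disjoint union of curves, which we call \emph{strands}.
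It depends only on the word of $O$.
If $\delta$ is even, strands meet the wall only at their ends.
If $\delta$ is odd, they may touch the wall but never end there.

\begin{lemma}
\label{lem:spin}
The oscillating tableaux with the same word as $O$ correspond bijectively to the assignments of spins $\pm 1$
to the vertices that satisfy the following conditions.
All spins on the line $t=0$ are $-1$.
Two linked vertices have opposite spins if they have the same time or are linked through the wall,
and equal spins otherwise.
\end{lemma}

\begin{proof}
A partition $\mu$ is determined by $o_\mu$ and its spins, so we only need to examine one step.
Let $c$ be its label.
If $|c| \ge 1$, a particle passes from absolute value $|c-1/2|$ to $|c+1/2|$ and keeps its sign.
The values of $o$ at these two positions change in one of the ways
$$
(1,0) \to (0,1), \qquad (2,1) \to (1,2), \qquad (1,1) \to (0,2), \qquad (2,0) \to (1,1).
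$$
In the first two cases the two spins involved must be equal, and in the last two they must be opposite.
Each such choice of spins gives exactly one step.
If $|c| = 1/2$, a particle moves between $0$ and $\pm 1$, and each spin of the one vertex involved
gives exactly one step.
If $c=0$, the step reverses the spin at $1/2$.
\end{proof}

A \emph{through strand} is one that joins the lines $t=0$ and $t=k$.
Far from the wall all strands are straight through strands. (For $k=0$, each vertex counts as one.)
The \emph{depth} $d(O)$ is the smallest integer $d \ge u$ such that the strand starting at $(0,\rho_{d+1})$
is a through strand.
If $O$ has word $w$, we also write $d(w)$.
We record three facts.
\begin{enumerate}
\item[(S1)]
By Lemma~\ref{lem:spin}, the spin along a strand that avoids the wall changes exactly when the strand turns back in time.
So its ends have equal spins if it is a through strand, and opposite spins if they lie on the same line.
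In particular, a strand that starts on $t=0$ and avoids the wall is a through strand.
\item[(S2)]
The strands starting at $(0,\rho_j)$ with $j > d(O)+1$ are separated from the wall
by the one starting at $(0,\rho_{d(O)+1})$.
Hence they are through strands that avoid the wall.
\item[(S3)]
If a strand has both ends on $t=k$, then the vertices of that line between its ends are joined in pairs,
so their number is even.
\end{enumerate}

\begin{prop}
\label{prop:depth}
An oscillating tableau $O$ is open if and only if $d(O) < b$.
In particular, openness depends only on the word.
\end{prop}

\begin{proof}
Put $d = d(O)$, and let $\Gamma$ be the strand starting at $(0,\rho_b)$.
If $d \ge b$, then $\Gamma$ is not a through strand, so it meets the wall by (S1).
If $d < b$, we claim that $\Gamma$ is a through strand avoiding the wall.
For $b > d+1$ this is (S2).
If $\delta$ is odd, then $u$ is even and the vertices $(0,\rho_{u+1}), \dots, (0,\rho_d)$ are joined in pairs,
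so $d$ is even and $b \neq d+1$.
If $\delta$ is even, no through strand meets the wall.
This proves the claim.

Now write the value $f_{\mu^{(t)}}(c)$ at each grid point $(t,c)$, and consider a unit square of the grid
that contains part of the picture.
By \eqref{eq:slope}, it contains just one segment, its corners carry two consecutive values,
and the segment separates the corners with one value from those with the other.
The only exception is the square at the wall in a step with label $0$.
There the two corners off the wall carry the same value $v$, and those on the wall carry $v+1$ and $v-1$.
The strand $\Gamma$ starts on a grid edge with values $1$ and $0$.
Following it from square to square, we see that, up to and including its first contact with the wall,
it meets only edges having exactly one positive end.

If $d < b$, the positive corners of the squares along $\Gamma$ give a path from $t=0$ to $t=k$.
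If $d \ge b$, the part of $\Gamma$ up to its first contact with the wall separates the positive points of $t=0$
from the line $t=k$, and no path of positive points meets this part.
We conclude by Lemma~\ref{lem:grid} (1).
\end{proof}

From now on we also speak of open and blocked words.

For a finite set $J$ of integers greater than $u$, let $\nu_J$ be the partition obtained from $\emptyset$
by moving the particles $-\rho_j$ ($j \in J$) to $\rho_j$.
These are all the partitions $\nu$ with $o_\nu = o_\emptyset$.
For an indeterminate $y$ put
$$
\ep_J = \prod_{j \in J} \big( (-1)^{j-1} y \big), \qquad
\varphi_d = \prod_{j=1}^d \big( 1 + (-1)^{j-1} y \big).
$$
Let $\ev P = (P(y) + P(-y))/2$ denote the even part in $y$.
Then $\ev \varphi_d = (1-y^2)^{\lfloor d/2 \rfloor}$.

\begin{prop}
\label{prop:flip}
For the word $w$ of any oscillating tableau,
$$
\ev \Big( \varphi_u \sum_J \ep_J \, \# \Osc(w,\nu_J) \Big)
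 = (1-y^2)^{\lfloor d(w)/2 \rfloor} \, \# \Osc(w,\emptyset).
$$
\end{prop}

\begin{proof}
We may assume that some $\Osc(w,\nu_J)$ is nonempty.
Then the vertices on $t=k$ are the $(k,\rho_j)$ with $j > u$,
and the sum over $J$ runs over all the spin assignments of Lemma~\ref{lem:spin},
with $J$ recording the spins $+1$ on $t=k$.
The spins are chosen independently on each strand: in one way if the strand meets $t=0$, and in two ways otherwise.
So the sum is a product over the strands.
If $l$ strands meet neither $t=0$ nor $t=k$, they contribute $2^l$.

Suppose that some strand has ends $(k,\rho_j)$ and $(k,\rho_{j'})$ with opposite spins.
Then $\Osc(w,\emptyset)$ is empty.
By (S3), $j-j'$ is odd, so this strand contributes $y - y = 0$. Both sides vanish.

Suppose that there is no such strand, and put $d = d(w)$.
By (S1), every vertex of $t=k$ beyond the innermost through strand is the end of a through strand.
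Since distant strands are straight, the through strands join $(0,\rho_j)$ to $(k,\rho_j)$ for $j > d$.

If $\delta$ is even, all through strands end with spin $-1$,
and the vertices $(k,\rho_j)$ with $u < j \le d$ are joined to the wall.
Each of these contributes $1 + (-1)^{j-1} y$.
So the expression in parentheses is $2^l \varphi_d$, while $\# \Osc(w,\emptyset) = 2^l$.

If $\delta$ is odd, the vertices $(k,\rho_j)$ with $u < j \le d$ are joined in pairs with equal spins.
By (S3), each pair contributes $1-y^2$.
By (S2), the spin at $(k,\rho_j)$ is $-1$ for $j > d+1$.
If the spin at $(k,\rho_{d+1})$ is also $-1$, then the expression in parentheses is $2^l (1-y^2)^{d/2}$,
while $\# \Osc(w,\emptyset) = 2^l$.
If it is $+1$, then the expression is odd in $y$, and $\Osc(w,\emptyset)$ is empty.
\end{proof}

\section{A dual Pieri rule ordered by labels}

In this section we write $U(x) D(x)$ as a sum over walks with decreasing labels, and relate these walks to descents.

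A \emph{block} is a walk, possibly of length $0$, whose labels weakly decrease and include at most one $0$.
If no label is $0$, its \emph{turning shape} is the partition reached after all the steps with positive labels.
A \emph{tie} in a block is a pair of consecutive steps with the same label $c$.
One of them adds a cell and the other removes one.
We have $|c| \neq 1/2$, since otherwise both steps would fill position $0$ or both would vacate it.
So the two steps involve disjoint positions and can be exchanged, and a label never occurs three times.
The \emph{weight} of a block of length $l$ with $e$ ties is $2^{-e} x^l$,
multiplied by $1-x^2$ if the block has a turning shape and this shape is full.

\begin{prop}
\label{prop:Pieri}
The sum of the weights of the blocks from $\mu$ to $\nu$ is the coefficient of $\nu$ in $U(x) D(x) \mu$.
\end{prop}

\begin{proof}
Fix $\mu$ and a degree in $x$.
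Choose $L$ so large that $\delta/2 - L \le -1$ and all partitions involved have fewer than $L$ rows.
Let $E$ be the space with basis $v_p$, where $p$ runs over the positions $p \ge \delta/2 - L$,
and put $v_p = 0$ for smaller $p$.
We identify a partition with $v_{p_1} \wedge \dots \wedge v_{p_L} \in \twedge^L E$,
where $p_1 > \dots > p_L$ are its first $L$ particles.
Then $U(x)$ and $D(x)$ are the exterior powers of the maps $v_p \mapsto v_p + x v_{p+1}$
and $v_p \mapsto v_p + x v_{p-1}$.
So $U(x) D(x)$ is the exterior power of the map
\begin{equation}
\label{eq:tri}
v_p \longmapsto
\begin{cases}
 x v_{p-1} + (1+x^2) v_p + x v_{p+1} &\text{if $p > \delta/2 - L$,} \\
 v_p + x v_{p+1} &\text{if $p = \delta/2 - L$.}
\end{cases}
\end{equation}

Let $\xi_c$ be the sum of the two matrix units $v_{c-1/2} \mapsto v_{c+1/2}$ and $v_{-c+1/2} \mapsto v_{-c-1/2}$,
and let $X_c$ be its extension to $\twedge^L E$ as a derivation.
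Then $X_c$ performs a step with label $c$ in all possible ways.
No signs occur, because particles move to neighboring positions.
For $c \neq 0$ we have $\xi_c^2 = 0$, and hence
$$
\twedge^L (1 + x \xi_c) = \exp(x X_c) = 1 + x X_c + x^2 X_c^2/2.
$$
If $\delta$ is odd, put $\zeta = 1 + x \xi_0$.
If $\delta$ is even, let $\zeta$ multiply $v_0$ by $1-x^2$ and fix the other $v_p$, and put $X_0 = 0$.
In both cases $\twedge^L \zeta$ multiplies full partitions by $1-x^2$, and acts on the others as $1 + x X_0$.

So the blocks, with their weights, are counted by the exterior power of the following composite.
First apply the maps $1 + x \xi_c$ with $c>0$ in decreasing order of $c$, then $\zeta$,
and then the maps $1 + x \xi_c$ with $c<0$ in decreasing order of $c$.
If $c > c'$ have the same sign, then $\xi_{c'} \xi_c = 0$.
Thus the composite is $(1 + x \xi_-) \, \zeta \, (1 + x \xi_+)$,
where $\xi_+ = \sum_{c>0} \xi_c$ increases $|p|$ by $1$ and $\xi_- = \sum_{c<0} \xi_c$ decreases it by $1$.

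This composite clearly agrees with \eqref{eq:tri} for $|p| \ge 1$. For the remaining positions we have
\begin{align*}
v_{\pm 1/2} &\longmapsto (1 + x \xi_-) ( v_{\pm 1/2} + x v_{\mp 1/2} + x v_{\pm 3/2} )
 = x v_{\mp 1/2} + (1+x^2) v_{\pm 1/2} + x v_{\pm 3/2}, \\
v_0 &\longmapsto (1 + x \xi_-) \big( (1-x^2) v_0 + x v_{-1} + x v_1 \big)
 = x v_{-1} + (1+x^2) v_0 + x v_1. \qedhere
\end{align*}
\end{proof}

Given an oscillating tableau $O$, cut it into $K$ consecutive blocks, give the $i$th block its weight in the variable $x_i$,
and multiply the weights.
Let $\gamma(O)$ be the sum of these products over all such cuttings.
It depends only on the word $w$ of $O$, and we also write $\gamma(w)$.
Its terms have degree at least the length of $O$.
By Proposition~\ref{prop:Pieri} and \eqref{eq:stable},
\begin{equation}
\label{eq:gamma}
\sum_w \gamma(w) \, \# \Osc(w,\nu) = \frac{ s_{\nu'}(\vectx) }{ \prod_{i<j} (1-x_i x_j) }.
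\end{equation}

We now cancel the negative terms of $\gamma$.
A walk of length $l$ is a \emph{run} if its descent set is $\{ 1, \dots, l-1 \}$.
Let $A_\mu(\alpha)$ be the number of open oscillating tableaux $O$ of length $|\alpha|$ and shape $\mu$
with $\Des(O) \supset I(\alpha)$.
These are the open tableaux made of consecutive runs of lengths $\alpha_1, \dots, \alpha_K$.

\begin{prop}
\label{prop:run}
\begin{enumerate}
\item[(1)]
The number of runs of length $l$ from $\mu$ to $\nu$ is the coefficient of $x^l \nu$ in $U(x) D(x) \mu$.
\item[(2)]
For every partition $\mu$,
$$
\sum_{w \text{ open}} \gamma(w) \, \# \Osc(w,\mu) = \sum_\alpha A_\mu(\alpha) \, \vectx^\alpha.
$$
\end{enumerate}
\end{prop}

\begin{proof}
(1)
Call a block \emph{ordered} if the addition comes first in each tie.
Since the steps of a tie can be exchanged, we may sum over ordered blocks only and drop the factor $2^{-e}$.
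The \emph{idle pair} at a partition $\tau$ is the walk $\tau \to \widetilde\tau \to \tau$ whose two steps change the cell $z(\tau)$.
Two consecutive steps with label $0$ always form an idle pair.
Hence the runs are exactly the ordered blocks that contain no idle pair.

Put $c = |c(z(\tau))|$.
By the minimality of $c$, the positions $p$ with $|p| < c$ are all occupied or all vacant in $\tau$.
If $\tau$ is not full, the idle pair at $\tau$ therefore has labels $(-c,c)$, and it cannot occur in a block.
If $\tau$ is full, then $c > 0$ and the idle pair has labels $(c,-c)$.
In this case every step leaving $\tau$ with a negative label has label less than $-c$.
By reversing steps, every step arriving at $\tau$ with a positive label has label greater than $c$.

It follows that inserting an idle pair at the turning shape is a bijection
from the ordered blocks with full turning shape to the ordered blocks containing an idle pair.
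Thus the term $-x^{l+2}$ of each block of the first kind cancels the term $x^{l+2}$ of its image.
What remains is one term $x^l$ for each run of length $l$. Now (1) follows from Proposition~\ref{prop:Pieri}.

(2)
We apply the same argument to each of the $K$ blocks in turn, so we must check that the two operations preserve openness.
Exchanging the steps of a tie does not change the word, and Proposition~\ref{prop:depth} applies.

Inserting an idle pair at a full partition $\tau$ replaces a line of the grid carrying $f_\tau$
by three lines carrying $f_\tau$, $f_{\widetilde\tau}$, $f_\tau$.
By an \emph{interval} of a function on $C$ we mean a maximal interval on which it is positive.
By Lemma~\ref{lem:grid} (1), it suffices to show that
\begin{enumerate}
\item[(i)]
every interval of $f_\tau$ meets an interval of $f_{\widetilde\tau}$, and
\item[(ii)]
no interval of $f_{\widetilde\tau}$ meets two intervals of $f_\tau$.
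\end{enumerate}
The two functions differ only at $c$, and there by $\pm 1$.
If $c \ge 1$, then $c-1/2$ is not single in $\tau$, so $f_\tau(c) = f_\tau(c-1) = f_{\widetilde\tau}(c-1)$.
This gives (i) and (ii).
If $c = 1/2$, then (ii) holds because $c = \min C$.
In this case $N$ is even and $0 \in M(\tau)$, so $f_\tau(1/2) = N - 2 g_\tau(1/2)$ is even.
If this value is positive, it remains positive after a change by $\pm 1$, which gives (i).
\end{proof}

\section{Applications to equinumeration of tableaux}

We begin with the distribution of the depth.
For a partition $\kappa$ put $j(\kappa) = \# \{ i \ge 1 : \kappa_{2i} \ge 2i + \delta - 1 \}$.

\begin{theorem}
\label{thm:gf}
If $K \ge u$ is a positive even integer, then
$$
\sum_w q^{\lfloor d(w)/2 \rfloor} \gamma(w) \, \# \Osc(w,\emptyset)
 = \sum_\kappa q^{j(\kappa)} s_\kappa(\vectx),
$$
where $\kappa$ runs over the partitions whose columns all have even length.
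\end{theorem}

\begin{proof}
Put $q = 1-y^2$ and $h = K + \delta - 1 \ge 0$.
We expand the determinant
$$
W = \det \big( x_i^{K-j} + y \, x_i^{h+j-1} \big)_{1 \le i, j \le K}
$$
first by columns and then by rows.

For $j \le u$ we have $h+j-1 = K - (u+1-j)$.
So the first $u$ columns are obtained from the columns $(x_i^{K-j})_i$, $j \le u$,
by the $u \times u$ matrix $1 + yP$, where $P$ is the antidiagonal permutation matrix.
Its determinant is $\varphi_u$.
In the other columns, choose the second summand for $j$ in a set $J \subset \{ u+1, \dots, K \}$.
The chosen exponents $h+j-1$ are at least $K$ and increase with $j$.
Hence sorting all the exponents into decreasing order gives the sign $\prod_{j \in J} (-1)^{j-1}$.

The map $p \mapsto K - 1 + \delta/2 - p$ sends the first $K$ vacant positions of a partition $\nu$ to the numbers $\nu'_i + K - i$.
It sends $\rho_j$ to $K-j$, and $-\rho_j$ to $h+j-1$.
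So the sorted exponents are those in the bialternant formula for $s_{\nu_J'}(\vectx)$.
If $\max J > K$, then the first row of $\nu_J$ has length $\max J$, and $s_{\nu_J'}(\vectx) = 0$.
Therefore
$$
W = \varphi_u \prod_{i<j} (x_i - x_j) \sum_J \ep_J \, s_{\nu_J'}(\vectx).
$$
By \eqref{eq:gamma} and Proposition~\ref{prop:flip}, the left side of the theorem equals
\begin{equation}
\label{eq:left}
\frac{ \ev W }{ \prod_{i<j} (x_i - x_j)(1 - x_i x_j) }.
\end{equation}

Next choose the second summand in the rows $i$ of a set $I$.
Such a row is $y x_i^h \cdot x_i^{K-1}$ times the Vandermonde row of $x_i^{-1}$.
So the term of $W$ belonging to $I$ is $\prod_{i \in I} (y x_i^h)$ times a product over the pairs $i<j$, with factors
$$
\begin{array}{c|c|c|c}
i, j \notin I & i, j \in I & i \in I, \ j \notin I & i \notin I, \ j \in I \\
\hline
x_i - x_j & -(x_i - x_j) & 1 - x_i x_j & -(1 - x_i x_j)
\end{array}
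$$
Only sets $I$ of even size contribute to $\ev W$.
For these, the signs in the second column multiply to $(-1)^{|I|/2}$.
Those in the last column multiply to the sign $\sgn(I)$ of the shuffle that moves $I$ to the front.
By \eqref{eq:Schur} and the expansion of the Pfaffian of a sum of two matrices,
\begin{align*}
\frac{ \ev W }{ \prod_{i<j} (1 - x_i x_j) }
&= \sum_{|I| \text{ even}} \sgn(I) \,
 \Pf \big( {-y^2} x_i^h x_j^h Q_{ij} \big)_{i,j \in I} \, \Pf ( Q_{ij} )_{i,j \notin I} \\
&= \Pf \big( (1 - y^2 x_i^h x_j^h) Q_{ij} \big)_{1 \le i, j \le K}.
\end{align*}
The entries of the last matrix are
$$
\sum_{e \ge 0} q_e \big( x_i^{e+1} x_j^e - x_i^e x_j^{e+1} \big),
\qquad\text{where }
q_e = \begin{cases} 1 &\text{if $e < h$,} \\ q &\text{if $e \ge h$.} \end{cases}
$$
Take the $(K/2)$th exterior power of the corresponding $2$-form.
This shows that the Pfaffian is the sum, over $e_1 > \dots > e_{K/2} \ge 0$, of $q_{e_1} \cdots q_{e_{K/2}}$
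times the alternant with exponents $e_1+1, e_1, \dots, e_{K/2}+1, e_{K/2}$.
The nonzero alternants are $s_\kappa(\vectx) \prod_{i<j} (x_i - x_j)$ with $\kappa_{2i-1} = \kappa_{2i} = e_i - K + 2i$.
The condition $e_i \ge h$ reads $\kappa_{2i} \ge 2i + \delta - 1$.
As $K \ge u$, no index $i > K/2$ is counted by $j(\kappa)$, so $q_{e_1} \cdots q_{e_{K/2}} = q^{j(\kappa)}$.
Hence \eqref{eq:left} equals the right side of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add up the coefficients of $q^0, \dots, q^n$ in Theorem~\ref{thm:gf}.
On the left this selects the words with $d(w) < 2n+2$, which are the open words by Proposition~\ref{prop:depth}.
On the right it selects the $\kappa$ with $\kappa_{2n+2} \le N$.
For the conjugate $\pi = \kappa'$, which has even rows, this condition is $\pi_{N+1} \le 2n$.
Since $K$ can be arbitrarily large, Proposition~\ref{prop:run} (2) gives, for every sequence $\beta$,
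\begin{equation}
\label{eq:closed}
A_\emptyset(\beta) = \sum_{r(\pi) = 0, \ \pi_{N+1} \le 2n} B_\pi(\beta).
\end{equation}

Let $\beta$ be obtained by appending the part $m$ to a sequence $\alpha$.
By Proposition~\ref{prop:run} (1), there is exactly one run of length $m$ ending at $\emptyset$, and it starts at $(1^m)$.
It must consist of $m$ removals.
So $A_\emptyset(\beta) = A_{(1^m)}(\alpha)$ by Lemma~\ref{lem:grid} (2).

On the other side, $B_\pi(\beta)$ is the sum of $B_\lambda(\alpha)$ over the $\lambda$ such that $\pi/\lambda$ is a vertical $m$-strip.
Given $\lambda$, there is such a $\pi$ with even rows exactly when $r(\lambda) = m$.
It is then obtained by lengthening each odd row by one cell, and $\pi_{N+1} \le 2n$ is equivalent to $\lambda_{N+1} \le 2n$.
Thus \eqref{eq:closed} becomes
$$
A_{(1^m)}(\alpha) = \sum_{r(\lambda) = m, \ \lambda_{N+1} \le 2n} B_\lambda(\alpha).
$$
Every subset of $\{ 1, \dots, k-1 \}$ equals $I(\alpha)$ for some $\alpha$ with $|\alpha| = k$.
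The theorem follows by inclusion--exclusion.
\end{proof}

In the semistandard form, horizontal and vertical strips may be mixed freely.

\begin{corollary}
\label{cor:ss}
Let $\alpha = (\alpha_1, \dots, \alpha_K)$ be a sequence of nonnegative integers, and let $H \subset \{ 1, \dots, K \}$.
The following sets have the same cardinality:
\begin{enumerate}
\item[(a)]
The open oscillating tableaux of shape $(1^m)$ made of consecutive walks of lengths $\alpha_1, \dots, \alpha_K$,
where the $i$th walk has no descent if $i \in H$, and is a run otherwise.
\item[(b)]
The chains $\emptyset = \lambda^{(0)} \subset \dots \subset \lambda^{(K)} = \lambda$
with $\lambda_{N+1} \le 2n$ and $r(\lambda) = m$,
where $\lambda^{(i)}/\lambda^{(i-1)}$ is a horizontal $\alpha_i$-strip if $i \in H$, and a vertical $\alpha_i$-strip otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Number the cells of each horizontal strip from left to right, and those of each vertical strip from top to bottom.
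This identifies the chains in (b) with the standard tableaux whose descent sets satisfy the conditions in (a).
Now sum Theorem~\ref{thm:main} over these descent sets.
\end{proof}

The choices $H = \{ 1, \dots, K \}$ and $H = \emptyset$ give column-strict and row-strict tableaux of weight $\alpha$.
We turn to arbitrary shapes.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $m = |\mu|$.
Let $\overline\Delta_k(\mu)$ be the quotient of $\Delta_k(\mu)$ by the image of $\mathcal{J}(m,k) \otimes_{\Sym_m} S^\mu$.
Then $\overline\Delta(\mu)$ is a module, and by (B3) the multiplicity of $S^\lambda$ in $\overline\Delta_k(\mu)$ is $[\lambda:\mu]$.

First we show that
\begin{equation}
\label{eq:kernel}
\mathcal{J}(0,k) = \bigoplus_{w \text{ blocked}} \Delta_k(\emptyset)_w.
\end{equation}
Let $\mathcal{J}^{(l)}$ be the submodule of $\mathcal{J}(0,-)$ generated by its parts of degree at most $l$.
The quotient $\mathcal{J}^{(l)}/\mathcal{J}^{(l-1)}$ vanishes below degree $l$ and is generated in degree $l$.
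By (B1) and (B3), its part of degree $l$ is a sum of Specht modules $S^\nu$ with $\nu \supset R$.
So it is a quotient of a direct sum of modules $\Delta(\nu)$ with $\nu \supset R$.
For such $\nu$ the diagram $F(\nu)$ is empty, so all oscillating tableaux of shape $\nu$ are blocked.
By (B2) and Proposition~\ref{prop:depth}, only blocked words occur as eigenvalues on $\mathcal{J}(0,k)$.
Thus the left side of \eqref{eq:kernel} is contained in the right side.
Their codimensions in $\Delta_k(\emptyset)$ are the number of standard tableaux of size $k$
with even rows and $\lambda_{N+1} \le 2n$, and the number of open tableaux of length $k$ and shape $\emptyset$.
These are equal by Theorem~\ref{thm:main}, which proves \eqref{eq:kernel}.

Next identify $\mathcal{B}(m,k)$ with $\mathcal{B}(0,k+m)$ by turning the source points into the last $m$ target points.
This respects the action of $\mathcal{B}(k,k)$, and carries $\mathcal{J}(m,k)$ to $\mathcal{J}(0,k+m)$.
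For each partition $\nu$ of $m$, the quotient $Y(m,k)$ has $\dim S^\nu$ direct summands $\Delta_k(\nu)$,
and $\dim S^\nu$ is the number of walks of length $m$ from $\nu$ to $\emptyset$.
So for generic $\delta$, by (B2), the kernel of $\mathcal{B}(0,k+m) \to Y(m,k)$ is spanned by the $e_O$ with $|\mu^{(k)}| < m$.
Hence $L_1, \dots, L_{k+m}$ act on $Y(m,k)$, and their joint eigenvalues are words of oscillating tableaux ending in $m$ removals.
This kernel is spanned by matchings, so both statements specialize to our value of $\delta$.
By Lemma~\ref{lem:grid} (2), such a word is blocked exactly when its first $k$ letters form a blocked word.
Therefore, by \eqref{eq:kernel}, the image of $\mathcal{J}(m,k)$ in $Y(m,k)$ is the sum of the generalized eigenspaces
of $L_1, \dots, L_k$ belonging to blocked words.
Tensoring with $S^\mu$ over $\Sym_m$, we obtain
\begin{equation}
\label{eq:spectrum}
\dim \overline\Delta_k(\mu)_w =
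\begin{cases}
 \# \Osc(w,\mu) &\text{if $w$ is open,} \\
 0 &\text{otherwise.}
\end{cases}
\end{equation}

Finally, suppose that a module vanishes below degree $l$.
Then it receives a map, bijective in degree $l$, from a direct sum of modules $\Delta(\nu)$ with $|\nu| = l$.
The kernel and the cokernel vanish below degree $l+1$.
By iterating this we find integers $c_\nu$, independent of $k$, such that
$\overline\Delta_k(\mu) = \sum_\nu c_\nu \Delta_k(\nu)$ in the Grothendieck group of $\mathcal{B}(k,k)$ for every $k$.
Using Proposition~\ref{prop:run} (2) with \eqref{eq:spectrum}, then (B2) with \eqref{eq:gamma}, and then (B1), we get
$$
\sum_\alpha A_\mu(\alpha) \, \vectx^\alpha
 = \sum_w \gamma(w) \dim \overline\Delta(\mu)_w
 = \sum_\nu \frac{ c_\nu \, s_{\nu'}(\vectx) }{ \prod_{i<j} (1-x_i x_j) }
 = \sum_\lambda [\lambda:\mu] \, s_{\lambda'}(\vectx).
$$
So $A_\mu(\alpha) = \sum_\lambda [\lambda:\mu] B_\lambda(\alpha)$, and inclusion--exclusion finishes the proof.
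\end{proof}

\begin{remark}
\label{rem:Okada}
We explain how to recover \cite[Theorem~5.3]{O}.
Let $n=0$, so that $G = \Orth_N$, and let $\mu'_1 + \mu'_2 \le N$.
By Weyl's construction, $S_\mu V$ is the direct sum of the irreducible module $V_{[\mu]}$
and of modules $V_{[\nu]}$ with $|\nu| < |\mu|$, and $V_{[\mu]}$ first occurs in the tensor power $V^{\otimes |\mu|}$.
So $[\lambda:\mu]$ is the multiplicity of $V_{[\mu]}$ in $S_\lambda V$.

Consider the walks of length $l$ from $\mu$ to $\nu$ that have no descent and whose terms $\tau$ satisfy $\tau'_1 + \tau'_2 \le N$.
Their numbers define an additive endomorphism of the representation ring.
By Theorem~\ref{thm:all}, it agrees with multiplication by $S^l(V)$ on all tensor products of symmetric powers,
and these span the ring.
Hence the number of such walks is the multiplicity of $V_{[\nu]}$ in $V_{[\mu]} \otimes S^l(V)$.
In the same way, runs correspond to $\twedge^l(V)$.
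The case $N=0$ is identical, with $G = \Symp_{2n}$, after conjugating all partitions
and exchanging symmetric and exterior powers.

So in these two cases the walks in Corollary~\ref{cor:ss} (a) are counted, one by one,
by the Pieri multiplicities from which Okada's tableaux are built.
His parts (1) and (2) are the cases $N=0$ with $H = \emptyset$ and $H = \{ 1, \dots, K \}$.
His part (3) is the case $n=0$ with $H = \{ 1, \dots, K \}$.
The case $n=0$ with $H = \emptyset$ refines his parts (4) and (5),
in which restriction to $\SOrth_N$ merges the values $m$ and $N-m$.
\end{remark}

\begin{remark}
Hooks of odd width reduce to those of even width.
Shortening each odd row by one cell and applying the Pieri rule, we have
$$
\sum_{r(\lambda) = m, \ \lambda_{N+1} \le 2n+1} s_\lambda
 = s_{(1^m)} \sum_{r(\pi) = 0, \ \pi_{N+1} \le 2n} s_\pi.
$$
So the number of standard tableaux of size $k$ with $\lambda_{N+1} \le 2n+1$ and $r(\lambda) = m$ is $\binom{k}{m}$ times
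the number of open oscillating tableaux of length $k-m$ and shape $\emptyset$.
\end{remark}

\begin{remark}
\label{rem:sharp}
Columns are the only shapes $\mu$ for which a statement like Theorem~\ref{thm:main} can hold for all $N$ and $n$,
whatever set of shapes $\lambda$ is used in (b).
Indeed, let $\mu_1 \ge 2$, $k = |\mu|+4$ and $a, b > k$.
Then the cell $(1,b)$ is never covered, so all tableaux of length $k$ are open.
By \eqref{eq:spectrum} and (B1), $[\lambda:\mu]$ for $|\lambda| = k$ is the coefficient of $s_\lambda$ in $s_\mu (s_{(4)} + s_{(2,2)})$.
Form $\lambda$ from $\mu$ by adding two cells to the first row and one cell to each of the first two columns.
Then $s_{\lambda/\mu}$ is $h_2^2$ or $h_2 h_1^2$, so $[\lambda:\mu] = 2$.
Since Schur functions are linearly independent, no set of shapes gives the required distribution of descent sets.
\end{remark}

Our proof of Theorem~\ref{thm:main} is not bijective,
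and we have no rule of Littlewood--Richardson type for $[\lambda:\mu]$ for general $N$, $n$ and $\mu$.
An insertion algorithm that preserves descent sets and is compatible with the strands might provide both.

\begin{thebibliography}{99}

\bibitem{BSR}
G.~Benkart, C.~Lee Shader and A.~Ram,
Tensor product representations for orthosymplectic Lie superalgebras,
J. Pure Appl. Algebra 130 (1998).

\bibitem{BR}
A.~Berele and A.~Regev,
Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras,
Adv. Math. 64 (1987).

\bibitem{BCFMM}
S.~Burrill, J.~Courtiel, \'E.~Fusy, S.~Melczer and M.~Mishna,
Tableau sequences, open diagrams, and Baxter families,
European J. Combin. 58 (2016).

\bibitem{C}
K.~Coulembier,
Tensor ideals, Deligne categories and invariant theory,
Selecta Math. 24 (2018).

\bibitem{CD}
A.~Cox and M.~De Visscher,
Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra,
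J. Algebra 340 (2011).

\bibitem{D}
M.~Dieng,
Distribution functions for edge eigenvalues in orthogonal and symplectic ensembles: Painlev\'e representations,
Int. Math. Res. Not. (2005).

\bibitem{ES}
M.~Ehrig and C.~Stroppel,
Koszul gradings on Brauer algebras,
Int. Math. Res. Not. (2016).

\bibitem{HNS}
T.~Heidersdorf, J.~Nehme and C.~Stroppel,
Khovanov algebras of type B and tensor powers of the natural OSp-representation,
arXiv:2405.11981.

\bibitem{HKKO1}
J.~Huh, J.~S.~Kim, C.~Krattenthaler and S.~Okada,
Bounded Littlewood identities for cylindric Schur functions,
arXiv:2301.13117.

\bibitem{HKKO2}
J.~Huh, J.~S.~Kim, C.~Krattenthaler and S.~Okada,
Bounded Littlewood identities with fixed number of odd rows or odd columns,
arXiv:2510.11054.

\bibitem{J}
J.~Jagenteufel,
A Sundaram type bijection for $\mathrm{SO}(2k+1)$: vacillating tableaux and pairs consisting of
a standard Young tableau and an orthogonal Littlewood--Richardson tableau,
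arXiv:1902.03843.

\bibitem{K}
C.~Krattenthaler,
Bijections between oscillating tableaux and (semi)standard tableaux via growth diagrams,
J. Combin. Theory Ser. A 144 (2016).

\bibitem{L}
G.~Lecomte,
Vacillating tableaux, evacuation and reversal: a proof of Rubey's conjecture,
arXiv:2612.17598.

\bibitem{LZ1}
G.~I.~Lehrer and R.~B.~Zhang,
The first fundamental theorem of invariant theory for the orthosymplectic supergroup,
Comm. Math. Phys. 349 (2017).

\bibitem{LZ2}
G.~I.~Lehrer and R.~B.~Zhang,
The second fundamental theorem of invariant theory for the orthosymplectic supergroup,
Nagoya Math. J. 242 (2021).

\bibitem{M}
I.~G.~Macdonald,
\emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{N}
M.~Nazarov,
Young's orthogonal form for Brauer's centralizer algebra,
J. Algebra 182 (1996).

\bibitem{O2}
S.~Okada,
Applications of minor summation formulas to rectangular-shaped representations of classical groups,
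J. Algebra 205 (1998).

\bibitem{O}
S.~Okada,
Pieri rules for classical groups and equinumeration between generalized oscillating tableaux and semistandard tableaux,
arXiv:1606.02375.

\bibitem{RSW}
M.~Rubey, B.~E.~Sagan and B.~W.~Westbury,
Descent sets for symplectic groups,
J. Algebraic Combin. 40 (2014).

\bibitem{S}
J.~R.~Stembridge,
Nonintersecting paths, Pfaffians, and plane partitions,
Adv. Math. 83 (1990).

\end{thebibliography}

\end{document}
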